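\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bF}{{\bf F}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title[Classification of Euler-symmetric varieties]
{A short proof of the classification of Euler-symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang classified Euler-symmetric projective varieties by symbol
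systems. We give a short, self-contained proof of their theorem. Previously
the classification rested on Cartan's theorem on fundamental forms at a
general point. We replace it by a dimension count at an Euler point where
the total vanishing order of the linear forms is smallest. The count comes
down to the fact that a nonzero polynomial of degree less than $k$ cannot
vanish to order $k$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FH}, Fu and Hwang studied projective varieties on which a general
point is the center of a $\C^{\times}$-action of Euler type (Definition
\ref{d.Euler}). Their main result, Theorem 3.7 of \cite{FH}, attaches to
every symbol system $\bF$ a variety $M(\bF)$ of this kind, which is an
equivariant compactification of a vector group with fundamental forms $\bF$,
and asserts that there are no others. The purpose of this note is to prove
the whole of this result (Theorem \ref{t.main}) by elementary means.

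The proof in \cite{FH} has three ingredients. The first is an action of the
vector group given by an explicit formula, whose group law is checked by a
computation with binomial sums. The second is a normal form for a variety
with an action of Euler type. The third is Cartan's theorem, quoted from
the literature (see \cite{LM}), which says that the fundamental forms of a
projective variety at a general point form a symbol system. Cartan's theorem
has been proved with moving frames (Theorem 1.12 of \cite{DDI}) and with
sheaves of principal parts (\cite{EN}, Theorem 3.2 of \cite{MP}). The later
treatments of Euler-symmetric varieties that we know, such as
\cite{AZ, DL, FH2, Sh}, take the classification from \cite{FH}. For toric
varieties, Proposition 4 of \cite{Sh} obtains the vector group action by a
separate combinatorial argument.

The main simplification here is that Cartan's theorem is not needed. To a
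nonsingular point $x$ we attach an integer $\sigma(x)$, the total vanishing
order of the linear forms at $x$. The normal form at an Euler point $x$
(Proposition \ref{p.normal}) provides an open subset isomorphic to a vector
space with origin $x$, on which the linear forms become a graded space of
polynomials. Deleting terms of low degree shows that
$\sigma(w) \leq \sigma(x)$ for every $w$ in this open subset, and that
equality forces the space of polynomials to be stable under translation by
$-w$ (Lemma \ref{l.count}). So it suffices to start from an Euler point
minimizing $\sigma$. No moving frames, jet bundles or semicontinuity
theorems are involved. The binomial computation also disappears, because
the vector group acts by translating polynomials.

Lemma \ref{l.count} with its direct proof, and the choice of a minimizing
point, are what this note contributes. The other ideas have the following
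sources. Proposition \ref{p.normal} is an algebraic version of the proof of
Proposition 2.7 in \cite{FH}. Describing representations of a vector group
by translation-invariant spaces of polynomials is part of the
Hassett--Tschinkel correspondence (\cite{HT}, Sections 1.4 and 1.5 of
\cite{AZ}). For curves, $\sigma$ is the classical ramification weight, up
to an additive constant. The closest precedent for Lemma \ref{l.count} is
in Section 4 of \cite{DL}, where Ding and Luo show that the fundamental
forms at a certain fixed point form a symbol system because they have the
same dimensions as at a general point. They deduce this from the version of
Cartan's theorem in \cite{EN}. None of these results is used below.

\section{Actions of Euler type and fundamental forms}

We work over $\C$, with the Zariski topology. Varieties are irreducible and
of positive dimension. As in \cite{FH}, a projective variety
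$Z \subset \BP V$ is taken to be nondegenerate, that is, not contained in a
hyperplane. A symmetric form $P \in \Sym^k W^*$ is identified with the
homogeneous polynomial $P(w) = P(w, \ldots, w)$ on $W$.

\begin{definition}\label{d.Euler}
Let $\C^{\times}$ act on $Z \subset \BP V$ through an algebraic
homomorphism $\C^{\times} \to \GL(V)$. The action is of {\em Euler type} at
a nonsingular point $x$ if $x$ is an isolated fixed point in $Z$ and
$\C^{\times}$ acts on $T_x Z$ by scalars. We call $x$ an {\em Euler point}
if such an action exists. The variety $Z$ is {\em Euler-symmetric} if its
Euler points contain a dense open subset.
\end{definition}

\begin{definition}\label{d.FF}
Let $x$ be a nonsingular point of $Z \subset \BP V$ and let $\fm$ be the
maximal ideal of its local ring. A nonzero function $f$ in this ring has a
finite order $k = \ord_x f$ and a nonzero leading term in
$\fm^k/\fm^{k+1} = \Sym^k T^*_x Z$. Pick $\ell_0 \in V^*$ not vanishing at
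$x$ and put
$$K^k_x := \{ \ell \in V^* \mid \ell/\ell_0 \in \fm^k \}.$$
The $k$-th {\em fundamental form} $F^k_x$ is the image of $K^k_x$ in
$\Sym^k T^*_x Z$, and $\bF_x := \bigoplus_{k \geq 0} F^k_x$ is the
{\em system of fundamental forms} at $x$. Neither $K^k_x$ nor $F^k_x$
depends on $\ell_0$. Since $Z$ is nondegenerate, the decreasing subspaces
$K^k_x$ have zero intersection, so they vanish for large $k$. The
{\em total vanishing order} at $x$ is the positive integer
$$\sigma(x) := \sum_{k \geq 1} \dim K^k_x.$$
\end{definition}

We define the model varieties without any condition on prolongations.

\begin{definition}\label{d.model}
A {\em graded system} of rank $r$ on a vector space $W$ is a space of
polynomials $\bF = F^0 \oplus \cdots \oplus F^r$ with
$F^k \subset \Sym^k W^*$, $F^0 = \C$, $F^1 = W^*$ and $F^r \neq 0$. Two
graded systems are {\em isomorphic} if a linear isomorphism of the
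underlying vector spaces carries one to the other. Put
$$V_{\bF} := \bF^* = \C \oplus W \oplus (F^2)^* \oplus \cdots
\oplus (F^r)^*.$$
Evaluation of polynomials at $w \in W$ is a vector
$\ev_w = (1, w, \ev^2_w, \ldots, \ev^r_w)$ in $V_{\bF}$. Let
$M(\bF) \subset \BP V_{\bF}$ be the closure of
$\{ [\ev_w] \mid w \in W\}$, and let $o := [\ev_0]$. In other words,
$M(\bF)$ is the proper image of the rational map
$$\phi_{\bF} : \BP(\C \oplus W) \dashrightarrow \BP V_{\bF}, \qquad
[t:w] \mapsto [t^r : t^{r-1} w : t^{r-2} \ev^2_w : \cdots : \ev^r_w],$$
as in Definition 3.6 of \cite{FH}.
\end{definition}

The linear forms on $V_{\bF}$ are the elements of $\bF$. In the affine
chart where the form $\ell_0 = 1 \in F^0$ is nonzero, the points $[\ev_w]$
make up the graph of $w \mapsto (\ev^2_w, \ldots, \ev^r_w)$. This graph is
closed in the chart and biregular to $W$. Thus {\em we may regard $W$ as an
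open subset of $M(\bF)$, with origin $o$}. For $P \in \bF$, the function
$P/\ell_0$ on this open subset is the polynomial $P$ itself. Consequently
$M(\bF)$ is nondegenerate, and for $w \in W$,
\begin{equation}\label{e.K}
K^k_w = \{ P \in \bF \mid P \mbox{ vanishes to order} \geq k
\mbox{ at } w \}.
\end{equation}
At the origin this gives
\begin{equation}\label{e.origin}
K^k_o = \bigoplus_{j \geq k} F^j \qquad \mbox{and} \qquad \bF_o = \bF.
\end{equation}

\begin{proposition}\label{p.normal}
Let $x$ be an Euler point of $Z \subset \BP V$. Then there are a graded
system $\bF$ and a linear isomorphism $V \cong V_{\bF}$ which takes $Z$ to
$M(\bF)$ and $x$ to $o$.
\end{proposition}

\begin{proof}
Fix an action of Euler type at $x$, and let $\lambda \in \C^{\times}$ act
on $T_x Z$ by $\lambda^d$. The linear forms vanishing at $x$ form a stable
hyperplane in $V^*$. So $V^*$ has a basis of eigenvectors
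$\ell_0, \ldots, \ell_N$ in which $\ell_1, \ldots, \ell_N$ vanish at $x$.
The open subset $U := Z \cap \{\ell_0 \neq 0\}$ is stable and contains $x$.
Say that a regular function $f$ on $U$ has weight $a$ if
$f(\lambda \cdot y) = \lambda^a f(y)$ for all $\lambda$ and $y$. Comparing
the leading terms of the two sides at $x$, we see that
\begin{equation}\label{e.weight}
a = d \cdot \ord_x f \qquad \mbox{for every nonzero $f$ of weight $a$.}
\end{equation}
Each of the coordinate functions $f_i := \ell_i/\ell_0$ has a weight. If
$d = 0$, they are all invariant by \eqref{e.weight}, so $U$ is fixed
pointwise and $x$ is not isolated. Hence $d \neq 0$.

Let $n = \dim Z$, and number $f_1, \ldots, f_N$ so that the differentials
of $f_1, \ldots, f_n$ form a basis of $T^*_x Z$. These $n$ functions have
order $1$, hence weight $d$. For $0 \leq i \leq N$, put $k_i := \ord_x f_i$
and write the leading term of $f_i$ as $P_i(df_1, \ldots, df_n)$, where
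$P_i$ is a homogeneous polynomial of degree $k_i$ on $W := \C^n$. The
function $f_i - P_i(f_1, \ldots, f_n)$ has weight $d k_i$ and vanishes to
order greater than $k_i$ at $x$. By \eqref{e.weight} it is zero:
$$f_i = P_i(f_1, \ldots, f_n) \quad \mbox{on } U.$$

The $P_i$ are linearly independent because the $f_i$ are. They span a
graded system $\bF$, since $P_0 = 1$ and $P_1, \ldots, P_n$ are the
coordinates of $W$. Identify $V^*$ with $\bF$ by $\ell_i \mapsto P_i$. Then
a point $y \in U$ becomes $[\ev_w]$ with $w = (f_1(y), \ldots, f_n(y))$.
Thus $x = o$ and $Z \subset M(\bF)$. Both varieties have dimension $n$, so
they are equal.
\end{proof}

\section{Symbol systems and the classification}

\begin{definition}\label{d.symbol}
For $w \in W$ and $P \in \Sym^k W^*$, let
$\iota_w P := P(w, \cdot, \ldots, \cdot) \in \Sym^{k-1} W^*$, with
$\iota_w P := 0$ if $k = 0$. A graded system $\bF$ on $W$ is a
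{\em symbol system} if $\iota_w \bF \subset \bF$ for all $w \in W$.
\end{definition}

Contractions are related to translations by the expansion
\begin{equation}\label{e.Taylor}
P(\,\cdot + w) = \sum_{j=0}^k \binom{k}{j}\, \iota_w^j P,
\qquad P \in \Sym^k W^*.
\end{equation}
The next lemma takes the place of Cartan's theorem.

\begin{lemma}\label{l.count}
Let $\bF$ be a graded system and let $w \in W \subset M(\bF)$. Then
$\sigma(w) \leq \sigma(o)$. If equality holds, then
$\iota_w \bF \subset \bF$.
\end{lemma}

\begin{proof}
For $k \geq 1$, deleting the terms of degree less than $k$ defines, by
\eqref{e.K} and \eqref{e.origin}, a linear map
$$\pi_k : K^k_w \to K^k_o.$$
It is injective, because a polynomial of degree less than $k$ which
vanishes to order at least $k$ at $w$ is zero. Summing dimensions gives
$\sigma(w) \leq \sigma(o)$.

If equality holds, every $\pi_k$ is bijective. Given $P \in F^k$, choose
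$Q \in K^k_w$ with $\pi_k(Q) = P$. Both $Q$ and $P(\,\cdot - w)$ differ
from $P$ by terms of degree less than $k$, and both vanish to order at
least $k$ at $w$. Their difference is therefore zero, and
$P(\,\cdot - w) = Q \in \bF$. By \eqref{e.Taylor}, the component of this
polynomial in degree $k-1$ is $-k\, \iota_w P$. As $\bF$ is graded,
$\iota_w P \in \bF$.
\end{proof}

\begin{theorem}[Fu--Hwang]\label{t.main}
For a symbol system $\bF$ on $W$, the following hold.
\begin{itemize}
\item[(i)] The action $v \cdot [t:w] = [t : w + tv]$ of the vector group
$W$ on $\BP(\C \oplus W)$ extends, via $\phi_{\bF}$, to an action on
$\BP V_{\bF}$ which preserves $M(\bF)$. The orbit of $o$ is open in
$M(\bF)$ and biregular to $W$.
\item[(ii)] Scalar multiplication on $W$ induces a $\C^{\times}$-action on
$M(\bF)$ of Euler type at $o$, and $M(\bF)$ is Euler-symmetric.
\item[(iii)] The system of fundamental forms of $M(\bF)$ at $o$ is
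isomorphic to $\bF$.
\end{itemize}
Conversely, every Euler-symmetric variety $Z \subset \BP V$ is projectively
equivalent to $M(\bF) \subset \BP V_{\bF}$ for some symbol system $\bF$.
\end{theorem}

\begin{proof}
Let $G$ be the group of affine maps $g(w) = \lambda w + v$ of $W$, where
$\lambda \in \C^{\times}$ and $v \in W$. The space $\bF$ is stable under
dilations because it is graded, and under translations by
\eqref{e.Taylor}. Hence $G$ has an algebraic representation on
$V_{\bF} = \bF^*$, given by
$$(g \cdot \xi)(P) := \xi(P \circ g), \qquad \mbox{and it satisfies}
\qquad g \cdot \ev_w = \ev_{g(w)}.$$
So $G$ preserves $M(\bF)$ and acts on the open subset $W \subset M(\bF)$ by
the given affine maps. Restricting to translations proves (i). For each
$v \in W$, the subgroup of maps $w \mapsto v + \lambda(w - v)$ has $v$ as
its only fixed point in $W$ and acts on the tangent space at $v$ by
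$\lambda$. This proves (ii). Statement (iii) is \eqref{e.origin}.

For the converse, choose among the Euler points of $Z$ a point $x$ with
$\sigma(x)$ minimal. By Proposition \ref{p.normal}, we may assume that
$Z = M(\bF)$ and $x = o$ for a graded system $\bF$ on some vector space
$W$. If $w \in W$ is an Euler point, then $\sigma(w) \geq \sigma(o)$ by the
choice of $x$, so Lemma \ref{l.count} gives $\iota_w \bF \subset \bF$. The
Euler points in $W$ are dense, hence span $W$, and $\iota_w$ is linear in
$w$. Therefore $\bF$ is a symbol system.
\end{proof}

\begin{corollary}\label{c.bijection}
The assignment $\bF \mapsto M(\bF)$ is a bijection from isomorphism classes
of symbol systems to projective equivalence classes of Euler-symmetric
varieties. Its inverse sends a variety to its system of fundamental forms
at a general point.
\end{corollary}

\begin{proof}
Isomorphic systems have projectively equivalent models by Definition
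\ref{d.model}, and the assignment is surjective by Theorem \ref{t.main}. By
(i) and (iii), the system of fundamental forms at every point of the dense
open subset $W \subset M(\bF)$ is isomorphic to $\bF$. So the projective
equivalence class of $M(\bF)$ determines $\bF$ up to isomorphism.
\end{proof}

\begin{example}
One Euler point is not enough for the converse. For the graded system
$\bF = \langle 1, z, z^3 \rangle$ on $W = \C$, the model $M(\bF)$ is a
cuspidal plane cubic and $o$ is an Euler point. The vanishing orders of
linear forms are $0,1,3$ at $o$ and $0,1,2$ at $w \neq 0$, so
$\sigma(w) = 3 < 4 = \sigma(o)$. This curve is not Euler-symmetric: the
only symbol systems on $\C$ are $\langle 1, z, \ldots, z^r \rangle$, whose
models are the rational normal curves.
\end{example}

\begin{remark}
The proof of the converse works as soon as the Euler points of $Z$ are not
contained in a union of two hyperplanes. Indeed, density was used only to
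see that the Euler points in $W$ span $W$. If they did not, they would be
annihilated by some nonzero $\ell \in W^* = F^1$, and all Euler points of
$Z$ would lie in $\{\ell_0 = 0\} \cup \{\ell = 0\}$, where
$\ell_0 = 1 \in F^0$. So this weaker condition already implies that $Z$ is
Euler-symmetric.
\end{remark}

\end{document}
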